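\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\D}{\Delta}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
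\newcommand{\ol}{\overline}
\newcommand{\RG}{\mathrm{R}\Gamma}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\NR}{NR}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}
\title{Non-rational loci and radical initial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How small can the non-rational locus of a variety with a square-free initial ideal be?
Let $r$ be the least cardinality of a face of the associated simplicial complex whose link is not acyclic.
We prove that in characteristic zero every component of this locus has dimension at least $r+1$, for any monomial order and without assuming homogeneity. In particular, isolated singularities are rational.
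For graded domains with a square-free degrevlex initial ideal, such as algebras with straightening laws, every component has dimension at least two.
Over a perfect field of positive characteristic the bound for the non-$F$-rational locus is $r$. Both bounds are attained for every $r$, the second in every characteristic.
\end{abstract}
\maketitle

\section{Introduction}

Let $I$ be a prime ideal of $S=\KK[x_1,\dots,x_n]$ whose initial ideal with respect to some monomial order is radical. Then $\init(I)$ is the Stanley--Reisner ideal $I_\D$ of a simplicial complex $\D$, and $R=S/I$ is the general fibre of a flat family with special fibre $\KK[\D]$. We study how the topology of $\D$ constrains the closed set
\[
\NR(R)\subset\Spec R
\]
of points at which $R$ does not have rational singularities (in characteristic zero) or is not $F$-rational (in positive characteristic). Our starting point is a theorem of Constantinescu, De Negri and Varbaro.

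\begin{theorem}[{\cite[Corollary 3.4]{CDV20}}]\label{t:CDV}
Let $I$ be a prime ideal, homogeneous for a positive grading, with a square-free degrevlex initial ideal.
\begin{enumerate}[\upshape (i)]
\item If $R$ is Cohen--Macaulay on the punctured spectrum, then it is Cohen--Macaulay.
\item In characteristic zero, if $\dim\NR(R)\le 0$, then $\NR(R)=\emptyset$.
\item In positive characteristic, if $\dim\NR(R)\le 0$, then $\NR(R)=\emptyset$.
\end{enumerate}
\end{theorem}

Following a question in \cite{CV20}, the same authors conjectured that, for the standard grading and any monomial order, $\D$ is Cohen--Macaulay and acyclic whenever $\Proj R$ is nonsingular. Huang, Tarasova, Varbaro and Witt proved this for curves \cite{HTVW25}. Ramkumar proved it in characteristic zero using mixed Hodge structures, and extended part (ii) to all monomial orders for the standard grading \cite[Theorem 1.7]{Ram26}. In all these results $R$ is graded, and the only point allowed to be bad is the vertex of the cone.

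Algebras with straightening laws (ASL) are one reason to allow more bad points. It was once expected that graded ASL domains in characteristic zero have rational singularities \cite{Eis80,DEP82}, but Hibi and Watanabe found non-normal ones of dimension three \cite{HW85}. Theorem \ref{t:CDV}, which extends an unpublished result of Buchweitz, says that the expectation cannot fail at the vertex alone. It does not say whether it can fail at finitely many points of $\Proj R$, as it would for a normal counterexample of dimension three.

We determine the exact lower bound for the dimension of $\NR(R)$, with no grading and no restriction on the order. Call a face of $\D$, possibly the empty one, \emph{essential} if its link has some nonzero reduced cohomology over $\KK$. Maximal faces are essential, since $\widetilde H^{-1}(\{\emptyset\};\KK)=\KK$. Set
\[
r(\D)=\min\{|F| : F\in\D \text{ is essential}\}.
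\]
Thus $r(\D)\ge1$ if and only if $\D$ is acyclic over $\KK$. For a proper ideal $J\subset S$, let $\D(J)$ be the simplicial complex with Stanley--Reisner ideal $\sqrt{\init(J)}$.

\begin{theorem}\label{t:main}
Let $\KK$ be a perfect field and let $I\subset S$ be a prime ideal, not necessarily homogeneous, such that $\init(I)=I_\D$ for some monomial order. Let $Z=V(\pp)$ be an irreducible component of $\NR(S/I)$, with $\pp\subset S$ prime, and let $F$ be a maximal face of $\D(\pp)$.
\begin{enumerate}[\upshape (i)]
\item The face $F$ is essential in $\D$. In particular, $\dim Z\ge r(\D)$.
\item If $\KK$ has characteristic zero, then $F$ properly contains an essential face of $\D$. In particular, $\dim Z\ge r(\D)+1$.
\end{enumerate}
\end{theorem}

In characteristic zero this has the following consequences.
\begin{enumerate}[1.]
\item An affine variety with a square-free initial ideal has no isolated non-rational point (Corollary \ref{c:isolated}). Ramkumar's theorem is the case of the vertex of a standard graded cone.
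\item If $R$ is standard graded and its local cohomology vanishes in degrees greater than $-r$, it suffices to check rationality outside a closed set of dimension $r$ (Corollary \ref{c:ainv}).
\item If $\Proj R$ has finitely many non-rational points, the cohomology of $\D$ measures exactly how far they are from being rational (Corollary \ref{c:formula}).
\item In Theorem \ref{t:CDV} (ii) the hypothesis can be weakened to $\dim\NR(R)\le1$ (Corollary \ref{c:degrevlex}). In particular, normal graded ASL of dimension three have rational singularities (Corollary \ref{c:asl}).
\end{enumerate}

Neither bound in Theorem \ref{t:main} can be improved, for any value of $r(\D)$ (Examples \ref{e:zero} and \ref{e:p}). The difference between the two characteristics is therefore real. In fact, in every positive characteristic there is an isolated singularity with a square-free initial ideal which is not even Cohen--Macaulay (Example \ref{e:wild}).

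Section \ref{s:setting} fixes the notation, and Section \ref{s:arbitrary} contains the proof of Theorem \ref{t:main}. We use the Frobenius map to degenerate the complex which measures non-rationality to a complex of square-free modules; this gives (i). For (ii) we also show that a smooth projective model of $\Spec R$ has no regular differential forms of positive degree, however singular $R$ is. A \v Cech complex argument turns this global vanishing into a statement about each component of $\NR(R)$. Section \ref{s:degrevlex} treats degrevlex orders and the examples.

\section{The setting}\label{s:setting}

From now on $\KK$ is perfect, $I\subset S$ is prime, $R=S/I$, $d=\dim R$ and $c=n-d$. In characteristic zero, having rational singularities means that $R\to\RG(W,\OO_W)$ is a quasi-isomorphism for a resolution $W\to\Spec R$. This includes normality and implies the Cohen--Macaulay property. For $F$-rationality we refer to \cite{BH93,ST12}. In both cases $\NR(R)$ is closed, and $\NR(R[t,t^{-1}])$ is its preimage; in positive characteristic this is proved in \cite{Vel95}.

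For $F\subset[n]=\{1,\dots,n\}$ we write $\one_F\in\NN^n$ for the characteristic vector of $F$, and we set
\[
\bfx_F=\prod_{j\in F}x_j,\qquad \mm_F=(x_j:j\notin F),\qquad \Aff^F=V(\mm_F),\qquad \mm=\mm_\emptyset.
\]
If $M$ is a $\ZZ^n$-graded module or complex, $M_F$ denotes its component of degree $\one_F$.

\begin{definition}[Yanagawa \cite{Yan00}]
A finitely generated $\NN^n$-graded $S$-module $M$ is \emph{square-free} if multiplication by $x_j$ maps $M_a$ bijectively onto $M_{a+\one_{\{j\}}}$ whenever $a_j>0$.
\end{definition}

Kernels and cokernels of degree-preserving maps between square-free modules are square-free. The support of a square-free module $M$ is the union of the $\Aff^F$ with $M_F\ne0$.

Let $\omega_S=S\,dx_1\wedge\dots\wedge dx_n=S(-\one_{[n]})$. Applying $\Hom_S(-,\omega_S)$ to the minimal $\ZZ^n$-graded free resolution of $\KK[\D]$ gives a complex of square-free modules. So $\Ext^i_S(\KK[\D],\omega_S)$ is square-free. By local duality and Hochster's formula \cite[Theorem 5.3.8]{BH93}, its component of degree $\one_F$ is zero if $F\notin\D$, and is dual to $\widetilde H^{n-i-|F|-1}(\link_\D F;\KK)$ if $F\in\D$. Hence
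\begin{equation}\label{eq:hochster}
F \text{ is an essential face of }\D\iff \Ext^i_S(\KK[\D],\omega_S)_F\neq0\ \text{ for some } i.
\end{equation}

We next recall the Gr\"obner family \cite[Section 15.8]{Eis95}. Choose a weight $w\in\ZZ_{>0}^n$ with $\init_w(I)=\init(I)$. One weight can be chosen for finitely many ideals at once. Grade $P=S[t]$ by $\deg x_j=w_j$ and $\deg t=1$, let $I^h\subset P$ be the homogenisation of $I$, and set $A=P/I^h$. Then $A$ is a positively graded domain of dimension $d+1$, and
\[
A/tA=S/\init(I),\qquad A[t^{-1}]\cong R[t,t^{-1}]\quad\text{via } x_j\mapsto t^{w_j}x_j .
\]
Put $\Omega=P\,dx_1\wedge\dots\wedge dx_n$ and
\[
D=\RHom_P(A,\Omega),\qquad E^i=\Ext^i_P(A,\Omega),\qquad \ol E^i=\Ext^i_S(S/\init(I),\omega_S).
\]
These modules vanish for $i<c$. Up to a shift, $E^c$ is the canonical module of $A$, and the union of the supports of the $E^i$ with $i>c$ is the non-Cohen--Macaulay locus of $A$. Since $D\otimes^{\mathrm L}_PS=\RHom_S(S/\init(I),\omega_S)$, there is an exact sequence
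\begin{equation}\label{eq:les}
\cdots\longrightarrow E^i\xrightarrow{\ t\ }E^i\xrightarrow{\ \rho\ }\ol E^i\longrightarrow E^{i+1}\xrightarrow{\ t\ }E^{i+1}\longrightarrow\cdots
\end{equation}

As $D$ has no cohomology below degree $c$, for every $P$-module $M$ we have, in the derived category,
\begin{equation}\label{eq:lowest}
\Hom(M[-c],D)=\Hom_P(M,E^c).
\end{equation}

\begin{definition}
For a submodule $\tau\subset E^c$, let $C(\tau)$ be the cone of the corresponding morphism $\tau[-c]\to D$.
\end{definition}

Thus $H^c(C(\tau))=E^c/\tau$ and $H^i(C(\tau))=E^i$ for $i\neq c$, and $D\to C(\tau)$ is surjective on cohomology. The support of a complex is the union of the supports of its cohomology modules. We will choose $\tau$ so that $\Supp C(\tau)=\NR(A)$.

\section{Gr\"obner degenerations for arbitrary monomial orders}\label{s:arbitrary}

\subsection{Complexes of square-free modules}

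The following lemma is the source of the strict inclusion in Theorem \ref{t:main} (ii).

\begin{lemma}\label{l:cech}
Let $L$ be a bounded complex of square-free $S$-modules and let $F\subset[n]$. Assume that $H^i_\mm(L)$ vanishes in degree $0\in\ZZ^n$ for all $i$, and that $L_G$ is exact for all $G\subsetneq F$. Then, for all $i$, the image of the natural map $H^i_{\mm_F}(L)\to H^i(L)$ is annihilated by $\bfx_F$.
\end{lemma}

\begin{proof}
For a square-free module $M$, a subset $G\subset[n]$ and $a\in\NN^n$, multiplication by monomials identifies $M[\bfx_G^{-1}]_a$ with $M_{G\cup\supp a}$. So the degree $0$ part of the \v Cech complex of $L$ on $x_1,\dots,x_n$ is
\[
T=\bigoplus_{G\subset[n]}L_G[-|G|],
\]
with differential given, up to signs, by that of $L$ and by the maps $x_j\colon L_G\to L_{G\cup\{j\}}$ for $j\notin G$. By assumption $T$ is exact.

The summands with $G\supset F$ form a subcomplex $T'$ of $T$, and those with $G\subset F$ form a quotient complex $T''$. The composition $T'\to T\to T''$ is zero on cohomology, and it factors as
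\[
T'\longrightarrow L_F[-|F|]\longrightarrow T''.
\]
The second map is a quasi-isomorphism, because its cokernel is filtered by shifts of the exact complexes $L_G$ with $G\subsetneq F$. So the first map is zero on cohomology.

Let $N$ be the image of $H^i_{\mm_F}(L)\to H^i(L)$, and let $a\in\NN^n$. Suppose that $\supp a=F$. Then the degree $a$ part of the \v Cech complex of $L$ on the variables $x_j$, $j\notin F$, is $T'[|F|]$, and its natural map to $L_a\cong L_F$ is the projection considered above. Hence $N_a=0$. Suppose instead that $a_j>0$ for some $j\notin F$. Then again $N_a=0$, because $N$ is killed by a power of $x_j$, while all powers of $x_j$ are injective on $H^i(L)_a$. So $N$ vanishes in every degree whose support contains $F$, and therefore $\bfx_FN=0$.
\end{proof}

\subsection{Positive characteristic}

In this subsection $\KK$ has characteristic $p>0$ and $\init(I)=I_\D$. We write $\Fr$ for the Frobenius map. Dualising $A\to\Fr_*A$ gives the trace $\Fr_*D\to D$. It induces additive maps $\kappa\colon E^i\to E^i$ with $\kappa(f^pu)=f\kappa(u)$ for $f\in P$, which are dual to the Frobenius actions on the local cohomology of $A$ at its homogeneous maximal ideal. In the same way we get $\kappa\colon\ol E^i\to\ol E^i$. A submodule $N$ with $\kappa(N)\subset N$ is called a \emph{Cartier submodule}. We need two properties of these maps.
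\begin{enumerate}[(a)]
\item For $a\in\NN^n$, the map $\kappa$ sends $\ol E^i_{pa}$ bijectively onto $\ol E^i_a$, and it kills $\ol E^i_b$ if $b\notin p\NN^n$. Indeed, Frobenius maps the monomial basis of the \v Cech complex of $\KK[\D]$ in degree $-a$ onto the one in degree $-pa$, and $\KK$ is perfect.
\item For $u\in E^i$ and $q=p^e$ we have $\kappa^e(\rho(u))=\rho(\kappa^e(t^{q-1}u))$. Indeed, $\rho$ is dual, up to sign, to the connecting map $\delta$ from the local cohomology of $A/tA$ to that of $A$, and $\delta\circ\Fr^e=t^{q-1}\Fr^e\circ\,\delta$.
\end{enumerate}

The next two lemmas are close to known results on $F$-anti-nilpotence: see \cite{EH08} for Stanley--Reisner rings, \cite{MQ18} for the deformation argument, and \cite{DMV26} for the application to square-free initial ideals. We prove them in the form that we need.

\begin{lemma}\label{l:cartier}
Every Cartier submodule $N\subset\ol E^i$ is $\ZZ^n$-graded and square-free, and satisfies $\kappa(N)=N$.
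\end{lemma}

\begin{proof}
For $G\subset[n]$ and $u\in\ol E^i_G$ set $\varphi(u)=\kappa(\bfx_G^{p-1}u)$. By (a), $\varphi$ is a bijective $p^{-1}$-linear endomorphism of the finite-dimensional space $\ol E^i_G$. It preserves $V_G=N\cap\ol E^i_G$. Since $\KK$ is perfect, it follows that $\varphi(V_G)=V_G=\varphi^{-1}(V_G)$.

Let $v=\sum_b v_b\in N$ with $v_b\in\ol E^i_b$. Fix a degree $a$ which occurs, let $G=\supp a$, and write $v_a=x^{a-\one_G}u$ with $u\in\ol E^i_G$. Choose $q=p^e$ larger than all entries of all degrees which occur. Then $b\not\equiv a \pmod q$ for every other degree $b$ which occurs, so (a) gives
\[
\kappa^e(x^{q\one_G-a}v)=\kappa^e(\bfx_G^{q-1}u)=\varphi^e(u).
\]
The left-hand side is in $N$, so $u\in V_G$ and $v_a\in N$. Thus $N$ is graded and $N_a=x^{a-\one_G}V_G$, which shows that $N$ is square-free. Finally, the identity $x^b\varphi(u)=\kappa(x^{pb}\bfx_G^{p-1}u)$ shows that $\kappa(N)=N$.
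\end{proof}

\begin{lemma}\label{l:flat}
Let $N\subset E^i$ be a Cartier submodule. Then $t$ is a nonzerodivisor on $E^i/N$, and $\rho$ identifies $N/tN$ with a square-free submodule of $\ol E^i$.
\end{lemma}

\begin{proof}
Let $N'=\{u\in E^i:t^ku\in N\text{ for some }k\}$, and choose $q=p^e$ with $t^{q-1}N'\subset N$. The submodule $N'$ is Cartier, because $t^k\kappa(u)=\kappa(t^{pk}u)$. By (b), $\rho(N')$ is Cartier as well.

Let $u\in N'$. By Lemma \ref{l:cartier} there is $v\in N'$ with $\rho(u)=\kappa^e(\rho(v))$. By (b) and \eqref{eq:les},
\[
u-\kappa^e(t^{q-1}v)\in tE^i\cap N'=tN'.
\]
Since $\kappa^e(t^{q-1}v)\in N$, we get $N'=N+tN'$. Iterating gives $N'=N$. In particular $N\cap tE^i=tN$, so $N/tN\cong\rho(N)$, and this module is square-free by Lemma \ref{l:cartier}.
\end{proof}

Taking $N=0$, we see that $t$ is a nonzerodivisor on every $E^i$. So $\ol E^i=E^i/tE^i$ by \eqref{eq:les}.

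\begin{proposition}\label{p:key}
Let $\tau\subset E^c$ be a Cartier submodule and set $C=C(\tau)$. Let $\qq\subset P$ be a minimal element of $\Supp C$, and let $F\subset[n]$ be such that $\Aff^F$ is an irreducible component of $V(\qq)\cap V(t)$.
\begin{enumerate}[\upshape (i)]
\item The set $F$ is an essential face of $\D$.
\item If $\tau$ is graded and $\Ext^j_P(C,\Omega)_k=0$ for all $j$ and all $k\le0$, then $F$ properly contains an essential face of $\D$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $i$ with $H^i(C)_\qq\neq0$, and let $Q$ be the image of $H^i_\qq(C)\to H^i(C)$. The cohomology of $C_\qq$ has finite length, so $\RG_\qq(C)\to C$ becomes an isomorphism after localising at $\qq$. Hence $Q_\qq\ne0$ and $\Supp Q=V(\qq)$.

We claim that $\kappa(Q)\subset Q$. By \eqref{eq:lowest}, the morphism $\tau[-c]\to D$ commutes with the traces on the two sides. So they extend to a morphism $\Fr_*C\to C$ of cones. This morphism induces $\kappa$ on cohomology, because $D\to C$ is surjective on cohomology. The claim follows, since $\RG_\qq$ commutes with $\Fr_*$.

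Set $\ol C=C\otimes_P^{\mathrm L}S$. We apply Lemma \ref{l:flat} to $0$, to $\tau$, and to the preimage of $Q$ in $E^i$. It shows that $t$ is a nonzerodivisor on all $H^j(C)$, that $H^j(\ol C)=H^j(C)/tH^j(C)$ is a square-free quotient of $\ol E^j$, and that $\ol Q=Q/tQ$ is a square-free submodule of $H^i(\ol C)$.

(i) By Nakayama's lemma, $\Supp\ol Q=V(\qq)\cap V(t)$. Since $\Aff^F$ is a component of this set, $\ol Q_F\neq0$. So $\ol E^i_F\ne0$, and we conclude by \eqref{eq:hochster}.

(ii) The complex $\ol C$ is the cone of the morphism $\ol\tau[-c]\to\RHom_S(\KK[\D],\omega_S)$ determined by the square-free submodule $\ol\tau=\tau/t\tau$ of $\ol E^c$. Take the $\omega_S$-dual of the minimal $\ZZ^n$-graded free resolution of $\KK[\D]$, delete its terms in cohomological degree less than $c$, and divide its $c$th term by the cocycles whose class lies in $\ol\tau$. The result is a bounded complex $L$ of square-free modules. It represents $\ol C$, compatibly with the grading by $w$.

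We have $\RHom_S(\ol C,\omega_S)=\RHom_P(C,\Omega)\otimes_P^{\mathrm L}S$. The hypothesis for $k=0$ and $k=-1$ shows that this complex has no cohomology in $w$-degree $0$. By graded local duality, all $H^j_\mm(L)$ vanish in $w$-degree $0$, and in particular in degree $0\in\ZZ^n$.

Suppose that no proper subset of $F$ is essential. By \eqref{eq:hochster}, $L_G$ is exact for all $G\subsetneq F$. Since $\bfx_F\notin\mm_F$, Lemma \ref{l:cech} shows that $H^i_{\mm_F}(\ol C)\to H^i(\ol C)$ becomes zero after localising at $\mm_F$. In $S_{\mm_F}$ the image of $\qq$ generates an ideal primary to the maximal ideal, so $H^i_\qq(\ol C)\to H^i(\ol C)$ becomes zero too. But the image of this last map contains $\ol Q$, by functoriality with respect to $C\to\ol C$, and $\ol Q_{\mm_F}\neq0$. This is a contradiction.
\end{proof}

\subsection{Characteristic zero}

In this subsection $\KK$ has characteristic zero. Our aim is to verify the hypothesis of Proposition \ref{p:key} (ii). For projective varieties with rational singularities and a square-free initial ideal, the vanishing below is \cite[Theorem 1.6]{Ram26}. We need it with no assumption on the singularities, and our proof only uses that $\init(I)$ is generically reduced. The idea of testing a form by wedging it up to top degree is familiar from extension theorems for differential forms; see \cite{KS21}.

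\begin{proposition}\label{p:forms}
Assume that $S/\init(I)$ is generically reduced, and let $Y$ be a smooth projective variety birational to $\Spec R$. Then $H^0(Y,\OO_Y)=\KK$ and $H^i(Y,\OO_Y)=0$ for $i>0$.
\end{proposition}

\begin{proof}
Let $\CX=\Spec A$. Its function field is $\KK(Y)(t)$, and $t\colon\CX\to\Aff^1$ is flat. The components of the special fibre are the spaces $\Aff^F$, where $F$ runs over the maximal faces of $\D(I)$, and they all have dimension $d$. By assumption, their generic points $\xi_F$ lie in the open set $U$ on which $\CX\to\Aff^1$ is smooth. So $\OO_{\CX,\xi_F}$ is a discrete valuation ring with uniformiser $t$. As $Y$ is projective, the rational map $g\colon\CX\dashrightarrow Y$ is defined at $\xi_F$, and it restricts to a rational map $g_F\colon\Aff^F\dashrightarrow Y$. In particular the finite extension $H^0(Y,\OO_Y)$ of $\KK$ embeds in $\KK(\Aff^F)$, so it equals $\KK$.

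The fundamental local isomorphism \cite[III.7.2]{Har66} and the conormal sequence identify $E^c$ on $U$ with $\Omega^d_{U/\Aff^1}$. They also identify $\ol E^c$ at $\xi_F$ with the rational $d$-forms on $\Aff^F$. Both identifications are computed with Koszul complexes, so under them $\rho$ is the restriction of forms to the special fibre. The second identification is equivariant for the torus $(\KK^*)^n$. The kernel of $S/\init(I)\to\KK[\D(I)]$ has dimension less than $d$, so $\ol E^c=\Ext^c_S(\KK[\D(I)],\omega_S)$, which is $\NN^n$-graded. Write $\dlog x_B=\bigwedge_{j\in B}dx_j/x_j$. A rational $d$-form on $\Aff^F$ of weight $a$ is a scalar multiple of $x^a\dlog x_F$. Therefore
\begin{equation}\label{eq:log}
\eta|_{\Aff^F}\in\KK[x_j:j\in F]\cdot\dlog x_F\qquad\text{for all }\eta\in E^c.
\end{equation}

By Hodge symmetry it is enough to show that $H^0(Y,\Omega_Y^i)=0$ for $0<i\le d$. Suppose that $\alpha$ is a nonzero regular $i$-form on $Y$. It is closed, by Hodge theory. Let $\beta$ be $g^*\alpha$, viewed as a rational form on $\CX$ relative to $\Aff^1$. It is nonzero, closed, homogeneous of degree $0$, and regular at each $\xi_F$. Its restriction to $\Aff^F$ is $g_F^*\alpha$. A rational map $\PP^d\dashrightarrow Y$ is defined in codimension one, so $g_F^*\alpha$ extends to a regular form on $\PP^d$, and hence is zero. The least order of vanishing $m$ of $\beta$ at the points $\xi_F$ is therefore positive.

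Put $\gamma=t^{-m}\beta$, and fix $F$ such that $\gamma_F=\gamma|_{\Aff^F}$ is nonzero. Then $\gamma_F$ is closed and has $w$-degree $-m<0$.

We claim that $\eta=\gamma\wedge\bigwedge_{j\in J}dx_j$ lies in $E^c$ for every $J\subset F$ with $|J|=d-i$. The module $E^c$ is torsion-free and satisfies $(S_2)$ over $A$, so it suffices to check this at the points of codimension one. At the generic points of the special fibre, $\eta$ is regular by the choice of $m$. Away from the special fibre we use $A[t^{-1}]\cong R[t,t^{-1}]$. Under this isomorphism $E^c[t^{-1}]$ becomes $\omega_R[t,t^{-1}]$, and $\eta$ becomes a power of $t$ times the form $\alpha\wedge\bigwedge_{j\in J}dx_j$ on $\Spec R$. This form is regular on a resolution of $\Spec R$, so it lies in $\omega_R$ by the trace map. The claim follows.

Write $\gamma_F=\sum_B h_B\dlog x_B$, where $B$ runs over the subsets of $F$ with $i$ elements. The claim for $J=F\setminus B$, together with \eqref{eq:log}, shows that $\bfx_{F\setminus B}h_B$ is a polynomial. So $h_B$ is a Laurent polynomial in which the variables indexed by $B$ have nonnegative exponents. We can thus write
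\[
\gamma_F=\sum_{a\in\ZZ^F}x^a\theta_a,
\]
where $\theta_a$ is a $\KK$-linear combination of those $\dlog x_B$ for which $a_j\ge0$ for all $j\in B$. Pick $a$ with $\theta_a\neq0$. Since $\sum_j w_ja_j=-m$, some $a_k$ is negative, and then $\theta_a$ does not involve $dx_k/x_k$. It follows that
\[
d(x^a\theta_a)=x^a\Big(\sum_{j\in F}a_j\frac{dx_j}{x_j}\Big)\wedge\theta_a\ne0.
\]
This is the component of weight $a$ of $d\gamma_F=0$, a contradiction.
\end{proof}

We now pass from $Y$ to $A$. The construction is the usual one in the study of graded rational singularities; compare \cite{Wat83}.

\begin{proposition}\label{p:degree}
There is a resolution $W\to\Spec A$ such that $\tau=H^0(W,\omega_W)$ is a graded submodule of $E^c$ and $C=C(\tau)$ satisfies
\[
\Supp C=\NR(A),\qquad \Ext^j_P(C,\Omega)_k=0\quad\text{for all } j \text{ and all } k\le0.
\]
\end{proposition}

\begin{proof}
The projective variety $\Proj A$ contains $\Spec R$ as the open set $t\neq0$. Choose $e$ such that the Veronese subring $A^{(e)}$ is generated by $A_e$. Then $t^e$ defines a Cartier divisor $H$ on $\Proj A$. Let $f\colon Y\to\Proj A$ be a projective resolution such that $f^*H$ has simple normal crossing support. Set $\Theta=\frac1e f^*H$ and
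\[
W'=\Spec_Y\bigoplus_{k\ge0}\OO_Y(\lfloor k\Theta\rfloor)\,t^k .
\]
If $h\in A_k$, the poles of $(h/t^k)^e$ are bounded by $kH$, so $h/t^k$ is a section of $\OO_Y(\lfloor k\Theta\rfloor)$. This gives a birational morphism $W'\to\Spec A$ which respects the gradings. It is proper, because $W'$ is finite over the total space of $\OO_Y(-f^*H)$, which is proper over $\Spec A^{(e)}$. By the normal crossing condition, $W'$ is locally smooth over a normal toric variety, so it has rational singularities.

Let $W\to W'$ be a resolution. Then
\[
B:=\RG(W,\OO_W)=\RG(W',\OO_{W'})=\bigoplus_{k\ge0}\RG(Y,\OO_Y(\lfloor k\Theta\rfloor))\,t^k
\]
is a complex of graded $A$-modules. By Proposition \ref{p:forms}, the map $A\to B$ is a quasi-isomorphism in all degrees $k\le0$.

By Grothendieck duality and Grauert--Riemenschneider vanishing, $\RHom_P(B,\Omega)$ is isomorphic to $\tau[-c]$, and the dual of $A\to B$ is the morphism $\tau[-c]\to D$ given by the inclusion $\tau\subset E^c$. So $\tau$ is graded, and by biduality $\RHom_P(C,\Omega)[1]$ is the cone of $A\to B$. This cone has support $\NR(A)$ and has no cohomology in degrees $k\le0$.
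\end{proof}

\subsection{The main theorem and its consequences}

\begin{proof}[Proof of Theorem \ref{t:main}]
Choose $w$ so that also $\init_w(\pp)=\init(\pp)$. Since $A[t^{-1}]\cong R[t,t^{-1}]$, the set $V(\pp^h)$ is an irreducible component of $\NR(A)$. Moreover $V(\pp^h)\cap V(t)=V(\init(\pp))$, and $\Aff^F$ is a component of this set.

Suppose that $\KK$ has positive characteristic. Let $\tau\subset E^c$ be the parameter test submodule \cite[Section 8]{ST12}. It is a Cartier submodule, and $A$ is $F$-rational at a prime if and only if it is Cohen--Macaulay there and $E^c/\tau$ vanishes there. So $\Supp C(\tau)=\NR(A)$, and Proposition \ref{p:key} (i) applies with $\qq=\pp^h$.

Suppose now that $\KK$ has characteristic zero, and take $W$, $\tau$ and $C$ as in Proposition \ref{p:degree}. By Proposition \ref{p:forms}, $\KK$ is algebraically closed in the fraction field of $R$, so $R$ is geometrically integral. Choose $h\in P\setminus\pp^h$ such that $\Supp C$ and $V(\pp^h)$ agree on the open set $h\ne0$.

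All these data, together with monic Gr\"obner bases of $I$ and $\pp$, are defined over a finitely generated subring $\Lambda\subset\KK$. By generic freeness and constructibility, after inverting an element of $\Lambda$ the following hold over the residue field of every maximal ideal of $\Lambda$.
\begin{enumerate}[1.]
\item The reduction of $I$ is prime with initial ideal $I_\D$, and the reduction of $W$ is a resolution of the reduction of $\Spec A$.
\item The formation of the graded modules $E^i$, $\tau\subset E^c$ and $\Ext^j_P(C,\Omega)$ commutes with reduction.
\item The element $h$ remains a nonzerodivisor modulo $\pp^h$, the sets $\Supp C$ and $V(\pp^h)$ still agree where $h\neq0$, and $V(\pp^h)\cap V(t)$ is defined by the same monomials.
\item The essential faces of $\D$ are the same as over $\KK$.
\end{enumerate}
We work over one such residue field. It is finite, hence perfect. There $\tau=H^0(W,\omega_W)$ is a Cartier submodule, because the trace of the resolution commutes with the trace of Frobenius (see \cite{Smi97} or \cite[Section 8]{ST12}). By item 3, $V(\pp^h)$ is a union of irreducible components of $\Supp C$, and for one of them, say $V(\qq)$, the space $\Aff^F$ is a component of $V(\qq)\cap V(t)$. By item 2, both parts of Proposition \ref{p:key} apply. Item 4 transfers their conclusions to $\KK$.

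The bounds on the dimension follow from $\dim Z=\dim S/\init(\pp)\ge|F|$.
\end{proof}

\begin{remark}\label{r:CM}
Assume that $\init(I)=I_\D$. By Lemma \ref{l:flat} and reduction modulo $p$, the element $t$ is a nonzerodivisor on all $E^i$ in every characteristic. This is the flatness behind the theorem of Conca and Varbaro \cite{CV20}. So the non-Cohen--Macaulay locus of $A$ is the closure of its part with $t\ne0$. In particular $R$ is Cohen--Macaulay if and only if $\D$ is, whether or not $I$ is homogeneous.
\end{remark}

\begin{corollary}\label{c:isolated}
Let $\KK$ have characteristic zero and let $I\subset S$ be any prime ideal with $\init(I)=I_\D$. Then $\NR(R)$ has no isolated point. If $\dim\NR(R)\le r(\D)$, for instance if $R$ has only isolated singularities, then $R$ has rational singularities and $\D$ is Cohen--Macaulay over $\KK$.
\end{corollary}

\begin{proof}
Combine Theorem \ref{t:main} (ii) with Remark \ref{r:CM}.
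\end{proof}

For the standard grading, $r(\D)$ can be read off from $R$. Set
\[
a^*(R)=\max\{k: H^i_\mm(R)_k\ne0\text{ for some }i\}.
\]
If $R$ is Cohen--Macaulay, this is its $a$-invariant.

\begin{corollary}\label{c:ainv}
Let $I$ be a prime ideal, homogeneous for the standard grading, with a square-free initial ideal. Every component of $\NR(R)$ has dimension at least $1-a^*(R)$ in characteristic zero, and at least $-a^*(R)$ in positive characteristic.
\end{corollary}

\begin{proof}
By \cite{CV20}, the modules $H^i_\mm(R)$ and $H^i_\mm(\KK[\D])$ have the same Hilbert function. So \eqref{eq:hochster} and local duality give $a^*(R)=-r(\D)$.
\end{proof}

The next corollary shows that, when there are finitely many bad points, the acyclicity conjectured in \cite{CDV20} characterises rational singularities.

\begin{corollary}\label{c:formula}
Let $\KK$ have characteristic zero and let $I\neq\mm$ be a prime ideal, homogeneous for the standard grading, with $\init(I)=I_\D$. Assume that $X=\Proj R$ has finitely many non-rational points, and let $f\colon Y\to X$ be a projective resolution. Then
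\[
\dim_\KK\widetilde H^{i+1}(\D;\KK)=
\begin{cases}
\dim_\KK H^0(X,f_*\OO_Y/\OO_X)&\text{if } i=0,\\
\dim_\KK H^0(X,R^if_*\OO_Y)&\text{if } i>0.
\end{cases}
\]
Moreover, $R$ has rational singularities if and only if $\D$ is acyclic over $\KK$.
\end{corollary}

\begin{proof}
The variety $Y\times\PP^1$ is birational to $\Spec R$, so $\RG(Y,\OO_Y)=\KK$ by Proposition \ref{p:forms}. The cone of $\OO_X\to\mathrm Rf_*\OO_Y$ has finite support. Hence, for $i\ge0$, the global sections of its $i$th cohomology sheaf are isomorphic to $H^{i+1}(X,\OO_X)=H^{i+2}_\mm(R)_0$. By \cite{CV20} and Hochster's formula, this space has the same dimension as $\widetilde H^{i+1}(\D;\KK)$.

In the same way, $H^0(X,\OO_X)=\KK$ shows that $\D$ is nonempty and connected. So $\D$ is acyclic if $R$ has rational singularities. Conversely, if $\D$ is acyclic, then $\dim\NR(R)\le1\le r(\D)$ and Corollary \ref{c:isolated} applies.
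\end{proof}

\section{Degree reverse lexicographic degenerations}\label{s:degrevlex}

\subsection{Graded domains and straightening laws}

Here $S$ may carry any positive grading.

\begin{corollary}\label{c:degrevlex}
Let $\KK$ have characteristic zero and let $I\subset S$ be a homogeneous prime ideal with a square-free degrevlex initial ideal. Then every irreducible component of $\NR(R)$ has dimension at least two. In particular, if $R$ has rational singularities outside a closed set of dimension at most one, then $R$ has rational singularities and $S/\init(I)$ is Cohen--Macaulay.
\end{corollary}

\begin{proof}
We may assume that $I\ne\mm$. As observed in \cite[Section 3]{CDV20}, the complex $\D$ is then a cone. Indeed, let $x_j$ be the smallest variable not in $I$. If $x_j$ divided the initial monomial of an element $h$ of the reduced Gr\"obner basis, then $h$ would involve no smaller variable, so $x_j$ would divide $h$. Then $h/x_j\in I$, contradicting the minimality of $\init(h)$. So $j$ is a cone point, $\D$ is acyclic and $r(\D)\ge1$. We conclude by Theorem \ref{t:main} (ii) and Remark \ref{r:CM}.
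\end{proof}

\begin{corollary}\label{c:asl}
Let $R$ be a graded ASL domain over a field of characteristic zero.
\begin{enumerate}[\upshape (i)]
\item Every irreducible component of $\NR(R)$ has dimension at least two.
\item If $\dim R\le3$, then $R$ has rational singularities if and only if it is regular in codimension one.
\end{enumerate}
\end{corollary}

\begin{proof}
The straightening relations form a Gr\"obner basis with square-free initial monomials for a degrevlex order extending the partial order, so (i) follows from Corollary \ref{c:degrevlex}. If $\dim R\le 3$ and $R$ is regular in codimension one, its singular locus has dimension at most one, so (i) applies. The converse holds because rational singularities are normal.
\end{proof}

Both parts are optimal, even for normal Gorenstein rings. In the examples we take $\KK$ algebraically closed. We use that a positively graded ring of positive dimension with rational singularities has negative $a$-invariant \cite{Wat83}.

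\begin{example}\label{e:asl}
In characteristic zero, consider the poset $z<\{a_1,b_1\}<\{a_2,b_2\}<\{a_3,b_3\}$ and the relations
\[
a_1b_1=za_3,\qquad a_2b_2=a_1^2+b_1^2,\qquad a_3b_3=a_2^2+b_2^2.
\]
The degrevlex initial monomials $a_ib_i$ are pairwise coprime. So the relations define a graded ASL $R$, which is a complete intersection of dimension four.

Consider a point with $(a_1,b_1,a_2,b_2)\ne0$. If $a_3\ne0$, we can eliminate $z$ and $b_3$, and the remaining quadric is smooth at the point. If $a_3=0$, we may assume by symmetry that $b_1=0$. Then $a_1a_2\neq0$, and the Jacobian minor with respect to $a_1,b_1,a_2$ is $\pm4a_1^2a_2$. So the singular locus lies in $V(a_1,b_1,a_2,b_2)\subset\Spec R$, which has dimension two, and $R$ is a normal domain.

Over $\KK(z,b_3)$ we can eliminate $a_3$. We are left with a complete intersection of two quadrics in $a_1,b_1,a_2,b_2$, which has $a$-invariant $0$. So $\NR(R)$ contains the plane with coordinates $z,b_3$, and $\dim\NR(R)=2$.
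\end{example}

\subsection{Optimality of the bounds}

We will use the following fact twice. Let $u_1,\dots,u_a$, $v_1,\dots,v_b$, with $a,b\ge1$, be part of a system of local coordinates at a point of a smooth variety. Let $\varepsilon$ be a unit and let $k_1,\dots,k_b$ be positive integers. Then the hypersurface
\begin{equation}\label{eq:toric}
\varepsilon\,u_1\cdots u_a=v_1^{k_1}\cdots v_b^{k_b}
\end{equation}
is \'etale locally a normal toric variety. So it has rational, respectively $F$-rational, singularities.

\begin{example}\label{e:zero}
In characteristic zero, let $m\ge2$ and let $I$ be generated by the irreducible form
\[
f=y_0y_1\cdots y_m-zg,\qquad g=y_1^m+\dots+y_m^m.
\]
For degrevlex with $z$ smallest we have $\init(f)=y_0\cdots y_m$. So $\D$ is the cone over the boundary of a simplex, and $r(\D)=1$.

Let $Z$ be the plane $y_1=\dots=y_m=0$. Outside $Z$ the divisor $y_0\cdots y_mzg=0$ has normal crossings, so there the hypersurface is smooth or of the form \eqref{eq:toric}. Over $\KK(y_0,z)$, the polynomial $f$ is a form of degree $m$ in $m$ variables, so it defines a ring with $a$-invariant $0$. Hence $\NR(R)=Z$, which has dimension $r(\D)+1$.

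Setting $z=1$ lowers both $r(\D)$ and $\dim\NR(R)$ by one, and adjoining a new variable raises both by one. So the bound of Theorem \ref{t:main} (ii) is attained for every $r\ge0$, in every dimension $d\ge r+2$.
\end{example}

\begin{example}\label{e:p}
In characteristic $p>0$, let $I$ be generated by the irreducible form
\[
f=y_0y_1\cdots y_p-z\ell^p,\qquad \ell=y_0+\dots+y_p.
\]
Again the degrevlex initial monomial is $y_0\cdots y_p$, and $r(\D)=1$.

Let $J=(y_0,\dots,y_p)$. Outside the line $V(J)$ the divisor $y_0\cdots y_pz\ell=0$ has normal crossings, so there the hypersurface is smooth or of the form \eqref{eq:toric}. Since $f\equiv y_0\cdots y_p$ modulo $J^{[p]}$, we have $Jf^{p-1}\subset J^{[p]}$. By induction, $Jf^{q-1}\subset J^{[q]}$ for all $q=p^e$. By Glassbrenner's criterion \cite{Gla96}, strong $F$-regularity of $R_J$ would require $y_0f^{q-1}\notin J^{[q]}S_J$ for some $q$. So $R_J$ is not strongly $F$-regular and, being Gorenstein, not $F$-rational. Hence $\NR(R)=V(J)$, which has dimension $r(\D)$.

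As before, the other values of $r(\D)$ are obtained by setting $z=1$ or adjoining variables. In particular, Theorem \ref{t:CDV} (iii) fails in every positive characteristic under the hypothesis $\dim\NR(R)\le1$.
\end{example}

Our last example shows that Corollary \ref{c:isolated} fails in positive characteristic even if one only asks for the Cohen--Macaulay property. That modular quotient singularities need not be Cohen--Macaulay is classical \cite{ES80}. The point here is that they can have a square-free initial ideal.

\begin{example}\label{e:wild}
Let $\KK$ have characteristic $p>0$, let $\zeta\in\mathbb C$ be a primitive $p$th root of unity, and let $\Gamma=\langle\zeta\rangle$ act by multiplication on the lattice $M=\ZZ[\zeta]^3$. Set $R=\KK[M]^\Gamma$. Since $M/(\zeta-1)M$ is a finite $p$-group, $\Gamma$ has exactly one fixed point on the torus $\Spec\KK[M]$, and it acts freely elsewhere. So $\Spec R$ is smooth outside one point.

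There is a smooth projective $\Gamma$-invariant fan in $M\otimes\mathbb R$ \cite{CHS05}. Let $\Sigma$ be the corresponding simplicial sphere. After two barycentric subdivisions of the fan, which preserve these properties, we may assume that the orbits of faces of $\Sigma$ form a simplicial complex $\D$ triangulating $|\Sigma|/\Gamma$ \cite[III.1]{Bre72}. Sending each vertex of $\D$ to the sum of the vertices above it then gives an isomorphism $\KK[\D]\cong\KK[\Sigma]^\Gamma$.

Summing an ample support function over $\Gamma$, we obtain an invariant function $\psi\colon M\to\ZZ$ with $\psi(u+v)\le\psi(u)+\psi(v)$, where equality holds exactly when $u$ and $v$ lie in a common cone. Every orbit sums to zero, so $\psi$ is positive on $M\setminus\{0\}$. Filter $\KK[M]$ by $\psi$. Since the fan is smooth, the associated graded ring is $\KK[\Sigma]$. As $\Gamma$ permutes the monomial basis, the associated graded ring of $R$ is $\KK[\Sigma]^\Gamma\cong\KK[\D]$. So the orbit sums of the primitive ray generators give a presentation $R=S/I$ with $\init_w(I)=I_\D$, where the weights $w$ are the values of $\psi$. Then $\init(I)=I_\D$ for any monomial order refining $w$.

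Finally, $\Gamma$ acts freely on the sphere $|\Sigma|$, which has dimension $3(p-1)-1\ge2$. So $H^1(\D;\KK)\ne0$ and $\D$ is not Cohen--Macaulay. By Remark \ref{r:CM}, neither is $R$.
\end{example}

\begin{remark}
Theorem \ref{t:CDV} (i) does not extend to a one-dimensional bad locus in any characteristic. Start from a prime ideal $I$ with square-free initial ideal such that $R$ fails to be Cohen--Macaulay at exactly one point, as in Example \ref{e:wild} or \cite[Example 3.6 (ii)]{CDV20}. Then $I^h\subset P$ is a homogeneous prime ideal whose degrevlex initial ideal, with $t$ smallest, is $\init(I)P$. By Remark \ref{r:CM}, the non-Cohen--Macaulay locus of $P/I^h$ has dimension one. So among the three parts of Theorem \ref{t:CDV} only the second admits a larger bad locus, and Corollary \ref{c:degrevlex} gives the largest dimension it admits.
\end{remark}

\end{document}
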